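\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{{\cal C}}
\def\MM{{\cal M}}
\def\QQ{{\cal Q}}
\def\VF{{\rm VF}}
\def\sd{\mathbin{\triangle}}
\begin{document}
\title{A factor of three for odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For a graph $G$, let $\nu(G)$ be the largest number of vertex-disjoint odd cycles and
$\tau(G)$ the smallest number of vertices meeting all odd cycles.
We prove that $\tau(G)\le 3\nu(G)-1$ for every non-bipartite planar graph $G$.
The earlier bounds were $6\nu(G)$, by Kr\'al', Sereni and Stacho [SIAM J.~Discrete Math.~26 (2012), 884--895],
and $4\nu(G)$, by Puhlmann and Schlomberg [arXiv:2512.22865].
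\end{abstract}

\section{Introduction}
\label{sec-intro}

A basic question about a packing problem is how far its optimum can be from that of the dual covering problem.
We study this question for odd cycles.
Write $\nu(G)$ for the largest number of pairwise vertex-disjoint odd cycles in a graph $G$, and
$\tau(G)$ for the smallest number of vertices whose deletion leaves a bipartite graph.
The inequality $\nu(G)\le\tau(G)$ always holds.

For arbitrary cycles, Erd{\H o}s and P\'osa~\cite{bib-ep} bounded the covering number by a function of the packing number.
No such bound exists for odd cycles, even in projective planar graphs,
but Reed~\cite{bib-reed} showed that one exists in planar graphs.
The first linear bound for planar graphs, $\tau(G)\le 10\nu(G)$, is due to Fiorini, Hardy, Reed and Vetta~\cite{bib-fhrv}.
Kr\'al', Sereni and Stacho~\cite{bib-kss} lowered the constant to $6$, and
Puhlmann and Schlomberg~\cite{bib-ps} recently lowered it to $4$.

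We prove that $\tau(G)\le 3\nu(G)-1$ for every planar graph $G$ with an odd cycle (Theorem~\ref{thm-main}).
As in~\cite{bib-kss}, the edges may be given arbitrary parities.
We also show how to find, in polynomial time, a packing of odd cycles together with a transversal
at most three times as large (Corollary~\ref{cor-alg}).
This is a $3$-approximation algorithm for packing odd cycles in planar graphs;
Schlomberg, Thiele and Vygen~\cite{bib-stv} gave a $(3+\varepsilon)$-approximation for every fixed $\varepsilon>0$.
It also follows that the linear programming relaxation of this packing problem has integrality gap at most $3$.
The previous bound, slightly below $3.5$, was proved by Schlomberg~\cite{bib-schlomberg} for a wider class of packing problems.

Like the proofs in~\cite{bib-fhrv,bib-kss,bib-ps}, ours is based on $T$-joins in the vertex-face incidence graph.
The last two of these proofs first merge each group of touching odd faces into a single face, and
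then pay two more vertices for every merged face. We avoid this payment by reversing the order.
We begin with the decomposition of minimum $T$-joins found by Seb\H{o}~\cite{bib-sebo},
which splits the problem into independent matching problems in planar hypergraphs.
In each of them we look for a perfect matching whose pairs are covered by few hyperedges.
Our main tool, Theorem~\ref{thm-blocks}, says that $3\alpha-1$ hyperedges are enough, where $\alpha$ is the independence number.

The graph $K_4$ shows that our bound is tight for $\nu(G)=1$, and that the multiplicative constant cannot be smaller than two.
Two is the natural candidate for the optimal constant (see~\cite{bib-kss}), and it is optimal in the edge version of the problem
by a theorem of Kr\'al' and Voss~\cite{bib-kv}.
We have not been able to prove or disprove that $\tau(G)\le 2\nu(G)$ for planar graphs.
Theorem~\ref{thm-blocks} is tight for every value of $\alpha$, so a smaller constant will need a further idea.

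\section{Notation}
\label{sec-notation}

A {\em signed} graph is a graph, possibly with parallel edges, in which every edge is declared odd or even.
A cycle is {\em odd} if the number of its odd edges is odd.
A {\em packing} is a set of vertex-disjoint odd cycles, and a {\em transversal} is a set of vertices meeting all odd cycles.
The parameters $\nu$ and $\tau$ are the largest size of a packing and the smallest size of a transversal.
Ordinary graphs are the signed graphs with all edges odd.

A face of a connected plane signed graph $G$ is {\em odd} if its boundary walk traverses odd edges an odd number of times.
The number of odd faces is even, and a cycle is odd if and only if it encloses an odd number of odd faces.
The {\em vertex-face incidence graph} $\VF(G)$ is the bipartite graph in which each face of $G$ is joined to the vertices on its boundary.
It is connected and planar. We call its vertices {\em points}, so a point is either a vertex or a face of $G$.

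For a set $U$ of vertices of a graph, $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$.
An edge {\em leaves} $U$ if it has exactly one end in $U$.
We write $U+x$ for $U\cup\{x\}$ and $U-x$ for $U\setminus\{x\}$, and we identify components with their vertex sets.

\subsection{$T$-joins and level components}

Let $T$ be a set of vertices of even size in a connected graph.
A {\em $T$-join} is a set $J$ of edges such that $T$ is the set of vertices incident with an odd number of edges of $J$.
The number of edges of $J$ leaving a set $U$ has the same parity as $|U\cap T|$.
A minimum $T$-join can be found in polynomial time~\cite{bib-ej}.

For a set $J$ of edges of $\VF(G)$, let $W(J)$ be the set of vertices of $G$ incident with an edge of $J$.
A {\em region} is a set $Q$ of points that contains a face, induces a connected subgraph of $\VF(G)$, and has no face in $N(Q)$.
The next lemma is the link between joins and odd cycles used in~\cite{bib-fhrv,bib-kss}.

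\begin{lemma}
\label{lm-link}
Let $G$ be a connected plane signed graph and $T$ the set of its odd faces.
\begin{enumerate}
\item[(i)] If $J$ is a $T$-join in $\VF(G)$, then $W(J)$ is a transversal of $G$.
\item[(ii)] If $Q$ is a region and $|Q\cap T|$ is odd, then $G$ has an odd cycle with all its vertices in $N(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces and vertices strictly inside an odd cycle form a set with an odd number of elements of $T$.
So some edge of $J$ leaves this set, and such an edge has an end on the cycle. This proves (i).

For (ii), consider the edges of $G$ that separate a face in $Q$ from a face not in $Q$.
They form a subgraph with all degrees even and an odd number of odd edges, so they contain an odd cycle.
Each vertex of this cycle is incident with a face outside $Q$, hence it is not in $Q$.
It is also incident with a face in $Q$, hence it is in $N(Q)$.
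\end{proof}

Now let $B$ be a connected bipartite graph, possibly with parallel edges, and let $S$ be a set of its vertices of {\em odd} size.
For a vertex $x$, an {\em $x$-join} is an $(S\sd\{x\})$-join, and $\pi(x)$ is the minimum size of an $x$-join.
If $x$ and $y$ are adjacent, then $|\pi(x)-\pi(y)|=1$.
Indeed, adding or deleting the edge $xy$ turns $x$-joins into $y$-joins, and
the parity of the size of a join is determined by its odd-degree vertices in one part of $B$.

A {\em level component} of {\em level} $i$ is a component of the subgraph induced by $\{x:\pi(x)\le i\}$.
Any two level components are disjoint or nested.
An edge leaving a component of level $i$ goes from a vertex with $\pi=i$ to a vertex with $\pi=i+1$.
In particular, the level of a component other than the whole of $B$ is uniquely determined.
The following is a form of the structure theorem of Seb\H{o}~\cite{bib-sebo}.
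Since it is usually stated in terms of distances, we give a proof, which follows his method.

\begin{lemma}
\label{lm-sebo}
Let $C$ be a level component and $J$ a minimum $x$-join.
If $x\in C$, then no edge of $J$ leaves $C$. Otherwise, exactly one edge of $J$ leaves $C$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial.
Let $b$ be any vertex minimizing $\pi$.
A minimum $b$-join $J_b$ has no edge at $b$, since deleting an edge $bb'$ would give a smaller $b'$-join.
Let $J$ be a minimum $x$-join with $x\ne b$. The set $J\sd J_b$ contains a path $P$ from $x$ to $b$.
Then $J\sd P$ is a $b$-join, $J_b\sd P$ is an $x$-join, and their sizes add up to $|J|+|J_b|$.
So both are minimum. Hence $J\sd P$ has no edge at $b$, and $J$ has exactly one.
The components of the lowest level are single vertices minimizing $\pi$, so the lemma holds for them.

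Contract all edges at $b$. This gives a bipartite graph $B'$; put the new vertex in $S$ if and only if
an odd number of vertices of $S$ were merged into it. Let $x'$ be the image of $x$, and define $\pi'$ for $B'$ as above.
We claim that for $x\ne b$, the image of a minimum $x$-join $J$ is a minimum $x'$-join.
If not, a smaller $x'$-join can be extended by edges at $b$ to an $x$-join $J''$.
The set $J\sd J''$ splits into cycles. One of them, $Z$, has more edges of $J$ than of $J''$ among its edges not incident with $b$.
By the minimality of $J$, the even integer $|Z\setminus J|-|Z\cap J|$ is non-negative.
So $Z$ has two edges at $b$, neither is in $J$, and this integer is zero.
Then $J\sd Z$ is a minimum $x$-join with three edges at $b$, a contradiction.

Thus $\pi'(x')=\pi(x)-1$ for all $x\ne b$. Applied to a neighbor of $b$, this gives $\pi'(b')=\pi(b)$ for the image $b'$ of $b$.
So the claim holds for $x=b$ too.
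The components of level $i>\pi(b)$ in $B$ correspond to the components of level $i-1$ in $B'$, and the same edges leave them.
The lemma follows by induction.
\end{proof}

\subsection{Matchings}

A graph is {\em factor-critical} if deleting any one vertex leaves a graph with a perfect matching.
The empty graph is considered to have a perfect matching.
Besides Hall's theorem, we need the Gallai--Edmonds theorem and the Mendelsohn--Dulmage theorem; see~\cite{bib-lp}.

\begin{proposition}
\label{prop-ge}
Every graph has a set $A$ of vertices with the following properties.
Each component left after deleting $A$ is factor-critical or has a perfect matching, and
each non-empty $A'\subseteq A$ has neighbors in more than $|A'|$ of the factor-critical components.
Such a set can be found in polynomial time.
\end{proposition}

\begin{proposition}
\label{prop-md}
Let $U_1$ and $U_2$ be subsets of the two parts of a bipartite graph.
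If each of them is covered by a matching, then some matching covers both.
\end{proposition}

\section{Blocks in planar hypergraphs}
\label{sec-blocks}

A {\em hypergraph} $H$ consists of a finite set of {\em nodes} and a family of sets of nodes, called {\em hyperedges}.
It is {\em planar} if the bipartite incidence graph of its nodes and hyperedges is planar.
Two distinct nodes are {\em adjacent} if some hyperedge contains both.
Neighbors, cliques, independent sets, components and matchings of $H$ are those of the resulting graph on the nodes.
A set $U$ of nodes is also viewed as a hypergraph, by intersecting all hyperedges with $U$. This preserves planarity.

A {\em block} is a non-empty subset of a hyperedge that has even size.
A set $U$ can be partitioned into blocks if and only if it has a perfect matching.
Let $p(U)$ be the least number of blocks in such a partition, with $p(\emptyset)=0$ and $p(U)=\infty$ if there is no partition.
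Let $\alpha(U)$ be the largest size of an independent subset of $U$.
The aim of this section is to bound $p$ in terms of $\alpha$.

We first deal with cliques. The next lemma can be read off the description of cliques in map graphs
by Chen, Grigni and Papadimitriou~\cite{bib-cgp}, and a version for joins appears in~\cite{bib-ps}. We prove it directly.

\begin{lemma}
\label{lm-clique}
If $U$ is a clique of even size in a planar hypergraph, then $p(U)\le 2$.
\end{lemma}

\begin{proof}
We may assume that $U$ is the set of all nodes and that $|U|\ge 6$.
Let $z$ be a largest hyperedge. Since $K_6$ is not planar, $|z|\ge 3$.
If $U=z$, one block suffices. If $U=z+w$, use $\{w,a\}$ and $z-a$ for some $a\in z$.
So assume that at least two nodes are outside $z$, and fix one of them, $w$.

Let $z_1,\ldots,z_m$ be an inclusion-wise minimal family of hyperedges that contain $w$ and cover $z$.
We have $m\ge 2$ by the choice of $z$. By minimality, each $z_i$ contains a node $a_i\in z$ that is in no other $z_j$.
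For each $a\in z$, choose one $z_i$ containing $a$, and take the path $z,a,z_i,w$ in the embedded incidence graph.
The union $L$ of these paths is $2$-connected. Every cycle of $L$ contains at most two nodes of $z$ and at most two of $z_1,\ldots,z_m$.

Consider a node $w'\notin z+w$. It lies inside a face of $L$, bounded by a cycle $Z$.
If $a\in z$ is not on $Z$, then a hyperedge containing both $a$ and $w'$ must lie on $Z$, so it is one of $z_1,\ldots,z_m$.
If $m\ge 3$, then some $z_i$ is not on $Z$, hence neither is $a_i$, and we get a contradiction by taking $a=a_i$.
So $m=2$. Since $|z|\ge 3$, some $a\in z$ is not on $Z$, and therefore $w'\in z_1\cup z_2$.

We conclude that $U=z_1\cup z_2$. Split $U-w$ into a subset of $z_1$ and a subset of $z_2$, and add $w$ to the one of odd size.
\end{proof}

A {\em cell} is a subset of a hyperedge or a clique with at most three nodes. Every non-empty even subset of a cell is a block.
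Let $N[v]$ be the set consisting of a node $v$ and its neighbors.
The next proof applies Lebesgue's form of Euler's formula~\cite{bib-lebesgue} to an auxiliary plane graph
of the kind used in~\cite{bib-kss,bib-schlomberg,bib-ps}.

\begin{lemma}
\label{lm-light}
Every non-empty planar hypergraph has a node $v$ satisfying one of the following:
\begin{description}
\item[L1] $v$ has at most three neighbors,
\item[L2] $v$ has exactly four neighbors, and two of them are adjacent, or
\item[L3] $N[v]$ is the union of three cells containing $v$, not necessarily distinct, two of which share a node $u\ne v$.
\end{description}
\end{lemma}

\begin{proof}
We may assume that the hypergraph is connected and has at least five nodes.
Embed the incidence graph in the plane, ignoring hyperedges with fewer than two nodes.
Replace each hyperedge of size two by an edge, and each larger hyperedge by a cycle through its nodes that bounds a face.
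As long as some face is bounded by two parallel edges, delete one of them.
We obtain a connected loopless plane multigraph whose faces have length at least three.
Its edges join adjacent nodes, each hyperedge of size two is spanned by an edge, and each larger hyperedge is the node set of a face.

Give each angle in a face of length $\ell$ the weight $1/2-1/\ell$.
By Euler's formula, the total weight is the number of nodes minus two.
So the angles at some node $v$ have total weight less than one.
An angle in a triangle has weight $1/6$, and any other angle has weight at least $1/4$.
Hence the degree $d$ of $v$ is at most five, at least one angle at $v$ is in a triangle if $d=4$, and at least four are if $d=5$.

Let $u_1,\ldots,u_d$ be the other ends of the edges at $v$ in cyclic order; they need not be distinct.
Let $S_i$ be the node set of the face containing the angle between $vu_i$ and $vu_{i+1}$ (indices modulo $d$).
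If this face is a triangle, then $S_i$ is a cell.
The set $N[v]$ is the union of the pairs $\{v,u_i\}$ and of those $S_i$ that are cells.
Note that L3 holds whenever $N[v]$ is the union of at most two cells containing $v$, as we can repeat a cell.
\begin{itemize}
\item {\bf $d\le 3$.}
If no $S_i$ is a cell, L1 holds. If three of them are cells, L3 holds with $u=u_2$. Otherwise two cells suffice.
\item {\bf $d=4$.}
Let $S_1=\{v,u_1,u_2\}$. Suppose first that neither $S_2$ nor $S_4$ is a cell.
If $S_3$ is a cell, then $N[v]=S_1\cup S_3$, and otherwise L1 or L2 holds.
By symmetry, we may now assume that $S_2$ is a cell.
If $S_4$ is a cell, take $S_2$ and $S_4$, together with $S_3$ if it is a cell; in that case $u=u_3$.
If $S_4$ is not a cell, take $S_1$ and $S_2$, which share $u_2$, together with $S_3$ if it is a cell and with $\{v,u_4\}$ otherwise.
\item {\bf $d=5$.}
Let $S_i=\{v,u_i,u_{i+1}\}$ for $i\le 4$.
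If $S_5$ is a cell, take $S_2$, $S_3$ and $S_5$, with $u=u_3$. Otherwise take $S_1$, $S_2$ and $S_4$, with $u=u_2$.\qedhere
\end{itemize}
\end{proof}

Deleting $N[v]$ lowers the independence number, but it may destroy all perfect matchings.
The following notions are designed to handle this.
A {\em split} of a hypergraph $H$ is a pair $(X,I)$ such that
\begin{itemize}
\item $X$ is a set of at least two nodes, and each component of $H\setminus X$ is factor-critical ({\em odd}) or has a perfect matching ({\em even}), and
\item $I\subseteq X$ is an independent set, possibly empty, with no neighbor outside $X$.
\end{itemize}
An {\em assignment} is an injective map $\varphi$ that sends each odd component $C$ to a node of $X$ with a neighbor in $C$.
Let $X_\varphi$ be the set of nodes of $X$ not in the image of $\varphi$. The assignment is {\em good} if $p(X_\varphi)\le 3|I|$.

For a set $Y\subseteq X$ and an odd component $C$, let $C^Y$ be the hypergraph obtained from $C\cup Y$
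by discarding the hyperedges disjoint from $C$ and identifying all nodes of $Y$ into a single node $f$.
Trading one node for two non-adjacent neighbors in this way resembles the merging step of~\cite{bib-ps}.

\begin{lemma}
\label{lm-split}
Let $H$ be a non-empty planar hypergraph with a perfect matching.
Then $H$ has a split $(X,I)$ with a good assignment $\varphi$ such that one of the following holds:
\begin{description}
\item[S1] $H\setminus X$ has an even component, or $p(X_\varphi)<3|I|$;
\item[S2] there is an independent set $Y\subseteq X$ with $|Y|=|I|+1$ such that, for every odd component $C$,
the hypergraph $C^Y$ is planar, and each $y\in Y$ with a neighbor in $C$ is the image of $C$ under some good assignment.
\end{description}
\end{lemma}

\begin{proof}
If $H$ is a clique, let $X$ consist of all nodes and $I$ of one node; S1 holds by Lemma~\ref{lm-clique}.
So assume that $H$ is not a clique.

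Suppose first that $H\setminus\{y_1,y_2\}$ has no perfect matching for some distinct nodes $y_1$ and $y_2$.
Apply Proposition~\ref{prop-ge} to this graph to get a set $A$, and put $X=A\cup\{y_1,y_2\}$ and $I=\emptyset$.
There are more than $|A|$ odd components, hence at least $|X|$ by parity.
A perfect matching of $H$ gives an assignment $\varphi$. So there are exactly $|X|$ odd components, and every assignment is bijective and good.

For $Z\subseteq X$, let $\Gamma(Z)$ be the set of odd components with a neighbor in $Z$; we have $|\Gamma(Z)|\ge|Z|$.
Choose an inclusion-wise minimal non-empty $Z$ with $|\Gamma(Z)|=|Z|$, pick $y\in Z$, and put $Y=\{y\}$.
Let $C\in\Gamma(Y)$. By the minimality of $Z$ and Hall's theorem, $Z-y$ can be matched with $\Gamma(Z)-C$.
The assignment $\varphi$ matches the components outside $\Gamma(Z)$ with $X\setminus Z$.
Together these give an assignment sending $C$ to $y$. As $|Y|=1$, all the hypergraphs $C^Y$ are planar, and S2 holds.

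From now on, we assume that deleting any two nodes of $H$ leaves a perfect matching.
Let $v$ be the node given by Lemma~\ref{lm-light}, and put $F=N[v]$ and $I=\{v\}$.

If L1 or L2 holds, then $H$ has a perfect matching with at most three edges meeting $F$.
For L1 any perfect matching will do, and for L2 we take one that pairs two adjacent neighbors of $v$.
Let $X$ be the set covered by these edges. All components of $H\setminus X$ are even, and the empty assignment is good.
If there is a component, S1 holds. Otherwise S2 holds with any two non-adjacent nodes as $Y$.

It remains to consider L3. Let $S_1,S_2,S_3$ be the three cells, with $u\in S_1\cap S_2$. We first show that
\begin{equation}
p(F')\le 3\quad\mbox{for every even set $F'\subseteq F$ containing $u$ and $v$.}\label{eq-flex}
\end{equation}
Split $F'\setminus\{u,v\}$ into sets $E_i\subseteq S_i$. Either none or two of them have odd size.
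In the first case, add $u$ and $v$ to $E_1$.
In the second, one of the odd sets is $E_1$ or $E_2$; add $u$ to it, and add $v$ to the other odd set.
Each resulting set is an even subset of a cell, which proves (\ref{eq-flex}).

Apply Proposition~\ref{prop-ge} to $H\setminus F$ to get a set $A$, and put $X=F\cup A$. Then $(X,I)$ is a split.
We claim that any $k\ge 1$ odd components together have at least $k+2$ neighbors in $X$.
Let $Z$ be the set of these neighbors, enlarged within $X$ to two nodes if it is smaller.
Delete two nodes of $Z$. A perfect matching of the rest of $H$ matches a node of each of the $k$ components into $Z$.
So $k\le |Z|-2$. In particular $Z$ was not enlarged, and the claim follows.

Consider the bipartite adjacency graph between $X$ and the odd components, and
delete from it at most two nodes of $F$ and at most one component.
By the claim and Hall's theorem, the remaining components are covered by a matching.
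By the choice of $A$ and Hall's theorem, so is $A$. By Proposition~\ref{prop-md}, one matching covers both. This gives
\begin{enumerate}
\item[(a)] an assignment $\varphi$ whose image contains $A$ and avoids $u$, and
\item[(b)] for each odd component $C$ and each $y\in F$ with a neighbor in $C$, an assignment that sends $C$ to $y$,
and whose image contains $A$ and avoids $u$ unless $y=u$.
\end{enumerate}
For any of these assignments $\psi$, the set $X_\psi$ is a subset of $F$ of even size.
It contains $v$, because $v$ has no neighbor outside $X$. By (\ref{eq-flex}), $\psi$ is good if its image avoids $u$.
In particular, $\varphi$ is good.

If $F$ is a clique, S1 holds by Lemma~\ref{lm-clique}.
Otherwise let $Y=\{y_1,y_2\}$ be a pair of non-adjacent nodes of $F$, chosen to avoid $u$ if possible. Note that $v\notin Y$.
The assignments in (b) with $y\in Y-u$ are good.
If $u\in Y$, then $F-u$ is a clique, so those with $y=u$ are good by Lemma~\ref{lm-clique}.
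Finally, the incidence graph contains a path $y_1,z_1,v,z_2,y_2$.
The hyperedges $z_1$ and $z_2$ are subsets of $F$, so they are disjoint from every component $C$.
Contracting this path shows that $C^Y$ is planar. Hence S2 holds.
\end{proof}

The main result of this section now follows by a short induction.

\begin{theorem}
\label{thm-blocks}
If a non-empty planar hypergraph $H$ has a perfect matching, then $p(H)\le 3\alpha(H)-1$.
\end{theorem}

\begin{proof}
We use induction on the number of nodes. Let $(X,I)$ be the split from Lemma~\ref{lm-split}, and let $\varphi$ be any good assignment.
Each even component $C$ satisfies $p(C)\le 3\alpha(C)-1$.
If $C$ is odd and $x\in C$ is a neighbor of $\varphi(C)$, then $C-x$ is empty or satisfies the hypothesis of the theorem. In both cases
$p(C+\varphi(C))\le 1+p(C-x)\le 3\alpha(C)$. Therefore
\begin{equation}
\begin{split}
p(H)&\le p(X_\varphi)+\sum_{C\ {\rm even}}p(C)+\sum_{C\ {\rm odd}}p(C+\varphi(C))\\
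&\le 3|I|+3\sum_{C}\alpha(C)\le 3\alpha(H).
\end{split}
\label{eq-chain}
\end{equation}
We need one of these inequalities to be strict for some good assignment.
This is so if S1 holds. We may thus assume that there is no even component and that S2 holds.

If every component has a maximum independent set with no neighbor in $Y$, then
$\alpha(H)\ge |Y|+\sum_C\alpha(C)$, and the last inequality in (\ref{eq-chain}) is strict.
Otherwise some component $C$ satisfies $\alpha(C^Y)=\alpha(C)$.
The node $f$ of $C^Y$ then has a neighbor in the factor-critical set $C$, so $C^Y$ has a perfect matching.
Since $|X|\ge 2$, the induction hypothesis gives a partition of $C^Y$ into at most $3\alpha(C)-1$ blocks.
The block containing $f$ comes from a hyperedge of $H$ that meets $C$ and contains some $y\in Y$.
Replacing $f$ by $y$ shows that $p(C+y)\le 3\alpha(C)-1$.
By S2, some good assignment sends $C$ to $y$, and for it the second inequality in (\ref{eq-chain}) is strict.
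\end{proof}

The bound is tight for every value of $\alpha$.
Define the {\em pyramid} over a set $z$ to consist of the hyperedge $z$, a new node called the apex, and
a hyperedge of size two joining the apex to each node of $z$.
Take a pyramid over a set $\{y_1,\ldots,y_k,w_1,w_2,w_3\}$ and $k$ further disjoint pyramids over sets of size four.
Join $y_i$ to one non-apex node $x_i$ of the $i$-th further pyramid by a hyperedge of size two.
This hypergraph is planar and has $\alpha=k+1$.
By parity, every partition into blocks uses all the pairs $\{x_i,y_i\}$.
The four remaining nodes of each pyramid need two blocks, so $p=3k+2$.

\section{Joins in level components}
\label{sec-levels}

Throughout this section, $G$ is a connected plane signed graph with an odd cycle, and $T$ is the set of its odd faces.
Fix a face $r\in T$, and consider the function $\pi$ and the level components for $B=\VF(G)$ and $S=T-r$.
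The $r$-joins are exactly the $T$-joins.

A level component is {\em rootless} if it does not contain $r$.
By Lemma~\ref{lm-sebo}, every rootless component contains an odd number of elements of $T$.
The {\em top} of a rootless component $C$ of level $i$ is the set of its points with $\pi=i$.
The {\em children} of $C$ are the components of level $i-1$ contained in $C$. Together with the top, they partition $C$.
No edge joins two points of the top, and every edge leaving a child joins the top of the child to the top of $C$.

The top consists only of faces or only of vertices of $G$. We call $C$ a {\em face component} or a {\em vertex component} accordingly;
both terms always refer to rootless components. Children are of the opposite kind to their parent, and every face component is a region.

For a family $\QQ$ of disjoint regions, let $H(\QQ)$ be the hypergraph with node set $\QQ$
that has, for each vertex $z$ of $G$, the hyperedge $\{Q\in\QQ:z\in N(Q)\}$.
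It is planar, as can be seen by contracting each region in $\VF(G)$.
For a vertex component $D$, let $H_D=H(\QQ)$ where $\QQ$ is the set of children of $D$.
Its non-empty hyperedges belong to vertices in the top of $D$.
Let $\MM$ be the family of inclusion-wise maximal rootless components, and
let $H_0=H(\QQ)$ where $\QQ$ is the set of face components in $\MM$. For a rootless component $C$, put
$$a(C)=\sum_{D\subseteq C}\alpha(H_D),$$
where the sum is over vertex components $D$. Finally, put
$$a=\alpha(H_0)+\sum_{C\in\MM}a(C).$$

\begin{lemma}
\label{lm-pack}
Choose an independent set in $H_0$ and in each hypergraph $H_D$.
Then the sets $N(Q)$, where $Q$ ranges over all chosen face components, are pairwise disjoint.
Consequently, $\nu(G)\ge a$.
\end{lemma}

\begin{proof}
Every face component is a node of exactly one of these hypergraphs.
Suppose that $z\in N(Q)\cap N(Q')$ for distinct face components $Q$ and $Q'$.
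Both have level $\pi(z)-1$, and both lie in the component $D$ of level $\pi(z)$ that contains $z$.
If $r\notin D$, they are adjacent nodes of $H_D$. If $r\in D$, they belong to $\MM$ and are adjacent nodes of $H_0$.
So they were not both chosen.
By Lemma~\ref{lm-link}(ii), each set $N(Q)$ contains the vertices of an odd cycle, and the bound follows.
\end{proof}

We now construct joins that meet few vertices of $G$.
For a rootless component $C$ and a point $x$ in its top, a {\em $(C,x)$-join} is a $((T\cap C)\sd\{x\})$-join in the subgraph induced by $C$.
If $x$ is a vertex of $G$, then $x\in W(J)$ for every $(C,x)$-join $J$.

\begin{lemma}
\label{lm-local}
For every rootless component $C$ and every point $x$ in its top, there is a $(C,x)$-join $J$ with $|W(J)|\le 3a(C)$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. Suppose that we select one edge leaving each child of $C$,
in such a way that a point in the top of $C$ is incident with an odd number of selected edges if and only if it belongs to $T\sd\{x\}$.
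Call such a selection {\em proper}.
For each child $C'$, let $x'$ be the end in $C'$ of its selected edge, and add the $(C',x')$-join given by induction.
The result is a $(C,x)$-join.

By Lemma~\ref{lm-sebo}, a minimum $x$-join has no edge leaving $C$ and exactly one edge leaving each child.
The latter edges form a proper selection.
If $C$ is a face component, we use this selection.
Every vertex of $G$ met by the resulting join is already met by the join of a child, so there are at most $3a(C)$ of them.

Suppose that $C$ is a vertex component. Its top contains no element of $T$.
So our selection attaches an odd number of children to $x$, and an even number to every other vertex of the top.
Taking any child attached to $x$, we see that
\begin{description}
\item[J1] $C$ has a child $Q_0$ with $x\in N(Q_0)$ such that $H_C\setminus\{Q_0\}$ has a perfect matching.
\end{description}
Conversely, suppose that the children are partitioned into $k$ sets, of which one is an odd subset of the hyperedge of $x$ and the others are blocks of $H_C$.
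Attach the members of the odd set to $x$, and the members of each block to one vertex whose hyperedge contains that block.
This is a proper selection that uses at most $k$ vertices of the top. Hence
\begin{description}
\item[J2] such a partition yields a $(C,x)$-join $J$ with $|W(J)|\le k+3a(C)-3\alpha(H_C)$.
\end{description}
By J1 and Theorem~\ref{thm-blocks}, the children other than $Q_0$ can be partitioned into at most $3\alpha(H_C)-1$ blocks;
this is also true if there are no such children.
Adding the odd set $\{Q_0\}$, we can apply J2 with $k\le 3\alpha(H_C)$.
\end{proof}

\section{Main result}
\label{sec-main}

We now assemble the joins of Lemma~\ref{lm-local} into a $T$-join.

\begin{theorem}
\label{thm-main}
If a planar signed graph $G$ contains an odd cycle, then $\tau(G)\le 3\nu(G)-1$.
\end{theorem}

\begin{proof}
Both parameters are additive over components, so we may assume that $G$ is connected.
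Embed $G$ in the plane and use the notation of Section~\ref{sec-levels}.

Let $J$ be any minimum $T$-join, and let $xy\in J$ with $\pi(y)=\pi(x)+1$.
This edge leaves the component of level $\pi(x)$ containing $x$. By Lemma~\ref{lm-sebo}, that component is rootless,
so $x$ lies in some $C\in\MM$.
If $y\notin C$, then every level component containing $y$ properly contains $C$, and so $y$ lies in no member of $\MM$.
Thus $J$ consists of edges inside members of $\MM$ and of one edge $e_C$ leaving each $C\in\MM$, and the outer end of $e_C$ is in no member of $\MM$.

For the face components $C\in\MM$, the outer ends of the edges $e_C$ are vertices of $G$, and these vertices have even degree in $J$.
So $H_0$ has a perfect matching. Partition it into $p(H_0)$ blocks.
Choose the edges $e_C$ for these components anew,
attaching the members of each block to one vertex whose hyperedge contains the block.
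Keep the edges $e_C$ for the vertex components in $\MM$.
For every $C\in\MM$, let $x_C$ be the end of $e_C$ in $C$, and let $J_C$ be any $(C,x_C)$-join.
The edges $e_C$ and the sets $J_C$ together form a $T$-join. By Lemma~\ref{lm-link}(i),
\begin{equation}
\tau(G)\le p(H_0)+\sum_{C\in\MM}|W(J_C)|.\label{eq-total}
\end{equation}
Theorem~\ref{thm-blocks} and Lemmas~\ref{lm-pack} and~\ref{lm-local} now give $\tau(G)\le 3a\le 3\nu(G)$.
If $H_0$ is non-empty, they give $\tau(G)\le 3a-1$, and we are done.

It remains to gain one vertex when $H_0$ is empty.
For each $D\in\MM$ with $r\in N(D)$, let $H_D^+=H(\QQ)$ where $\QQ$ consists of the children of $D$ and the region $\{r\}$.
We distinguish two cases.
\begin{itemize}
\item {\bf For each such $D$, we have $\alpha(H_D^+)=\alpha(H_D)+1$.}
Choose a maximum independent set in every hypergraph $H_D$, taking it to have no neighbor of $\{r\}$ whenever $H_D^+$ is defined.
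Suppose that a vertex $z$ of the face $r$ lies in $N(Q)$ for a chosen component $Q$.
As $H_0$ is empty, $Q$ is a child of a vertex component $D$, and $z$ is in the top of $D$.
Then $r\in N(D)$, so $D\in\MM$, and $Q$ is adjacent to $\{r\}$ in $H_D^+$. This contradicts our choice.
Hence an odd cycle on the boundary of $r$ can be added to the packing from Lemma~\ref{lm-pack}.
We get $\nu(G)\ge a+1$ and $\tau(G)\le 3\nu(G)-3$.
\item {\bf For some such $D$, we have $\alpha(H_D^+)=\alpha(H_D)$.}
Applying J1 to a vertex of $D$ adjacent to $r$ shows that $H_D^+$ has a perfect matching.
By Theorem~\ref{thm-blocks}, it has a partition into at most $3\alpha(H_D)-1$ blocks.
Let $z$ be a vertex whose hyperedge contains the block of $\{r\}$. Then $z$ is in the top of $D$ and is adjacent to $r$.
Remove $\{r\}$ from its block and apply J2. We obtain a $(D,z)$-join $J_D$ with $|W(J_D)|\le 3a(D)-1$.

Since $\pi(r)=\pi(z)+1$, a minimum $z$-join does not contain the edge $zr$, and adding this edge to it gives a minimum $T$-join.
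Use this $T$-join as $J$ above. Then $x_D=z$, so we may use $J_D$ in (\ref{eq-total}).
This gives $\tau(G)\le 3a-1\le 3\nu(G)-1$.\qedhere
\end{itemize}
\end{proof}

The proof of Theorem~\ref{thm-blocks} refers to maximum independent sets, and it may apply the induction hypothesis twice to the same component.
Some care is therefore needed to turn it into an efficient algorithm.

\begin{lemma}
\label{lm-alg}
Given a non-empty planar hypergraph $H$ with a perfect matching, one can find in polynomial time
an independent set $K$ and a partition of $H$ into at most $3|K|-1$ blocks.
\end{lemma}

\begin{proof}
The proofs of Lemmas~\ref{lm-clique}--\ref{lm-split} use only planar embeddings, matchings and Proposition~\ref{prop-ge};
a suitable node $y$ in the first case of Lemma~\ref{lm-split} can be found by testing every node of $X$.
So we can compute the split $(X,I)$, the set $Y$, the good assignments and the partitions of the sets $X_\varphi$ in polynomial time.

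To {\em solve} an even component $C$ is to run the algorithm recursively on it.
To solve an odd component $C$ for an assignment $\varphi$ is to run the algorithm on $C-x$, where $x$ is a neighbor of $\varphi(C)$, and to add the block $\{x,\varphi(C)\}$.
Let $K_C$ be the largest independent subset of $C$ found so far, initially a single node.
Solving an odd component yields a partition of $C+\varphi(C)$ into at most $3|K_C|$ blocks.

If S1 holds, solve every component for $\varphi$ and return $K=I\cup\bigcup_C K_C$.
Otherwise all components are odd and S2 holds. If there is no component, return $K=Y$. If there is one, let $C_0$ be a largest component.
For each $y\in Y$ with a neighbor in $C_0$, fix a good assignment $\varphi_y$ sending $C_0$ to $y$; if there is no such $y$, fix any good assignment.
Solve every component $C\ne C_0$ for these at most two assignments.
If $C\ne C_0$ has a neighbor in $Y$, also run the algorithm on $C^Y$.
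This gives an independent set $K^*_C$ and a partition of $C+y$, for some $y\in Y$, into at most $3|K^*_C|-1$ blocks.
Replace $K_C$ by $K^*_C-f$ unless the latter is smaller.

Suppose that $|K^*_C|\le|K_C|$ for some $C$. Take a good assignment that sends $C$ to the corresponding node $y$,
solve all other components for it, and return $K=I\cup\bigcup_C K_C$.

Otherwise each set $K^*_C$ contains $f$ and $K_C=K^*_C-f$. So no set $K_C$ with $C\ne C_0$ has a neighbor in $Y$.
If $C_0$ has no neighbor in $Y$, solve it for the fixed assignment and return $K=Y\cup\bigcup_C K_C$.
If it has one, run the algorithm on $C_0^Y$ to get an independent set $K^*$ and a partition of $C_0+y$ for some $y\in Y$, and use $\varphi_y$.
Let $K$ be the union of the sets $K_C$, $C\ne C_0$, with $I\cup K^*$ if $f\notin K^*$, and with $Y\cup(K^*-f)$ if $f\in K^*$.
In every case, adding up the blocks as in (\ref{eq-chain}) gives at most $3|K|-1$.

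To bound the running time, let $n$ be the number of nodes.
Put $n_C=|C|+1$ for odd components and $n_C=|C|$ for even ones.
These numbers are smaller than $n$ and their sum is at most $n$; let $m$ be the largest.
We make one recursive call for a component with $n_C=m$ and at most four for each other component, each call on at most $n_C$ nodes.
Since $1+m^5+4(n-m)m^4\le n^5$, induction shows that there are at most $n^5$ calls in total.
\end{proof}

\begin{corollary}
\label{cor-alg}
There is a polynomial-time algorithm that, given a planar signed graph $G$, finds a packing $\CC$ and a transversal $W$ with $|W|\le 3|\CC|$.
In particular, $|\CC|\ge\nu(G)/3$.
\end{corollary}

\begin{proof}
We may assume that $G$ is connected and has an odd cycle.
The function $\pi$ and the level components are obtained by computing minimum joins.
Carry out the constructions leading to (\ref{eq-total}) and in Lemma~\ref{lm-local}, using Lemma~\ref{lm-alg} in place of Theorem~\ref{thm-blocks}.
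Each of the linearly many rootless components is processed once.
For $H_0$ and for each $H_D$ we get an independent set (namely $\{Q_0\}$ if $Q_0$ is the only node of $H_D$),
and we put at most three times as many vertices into $W$.
By Lemmas~\ref{lm-pack} and~\ref{lm-link}(ii), these independent sets yield the packing $\CC$.
\end{proof}

\end{document}
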